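\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stretch factors of Penner type]{A characterization of the stretch factors arising from Penner's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{abstract}
We determine which numbers are stretch factors of pseudo-Anosov mapping classes having a power that arises from Penner's construction.
They are exactly the bi-Perron units with no Galois conjugate on the unit circle.
Thus, the obstruction which Shin and Strenner used to disprove Penner's conjecture is the only obstruction that the stretch factor can detect.
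Moreover, we show that every sufficiently large power of such a unit arises from Penner's construction itself, and that some power is realized by a product of four multitwists.
\end{abstract}

\maketitle

\section{Introduction}

The Nielsen--Thurston theorem divides the mapping classes of an oriented surface of finite type into periodic, reducible and pseudo-Anosov ones \cite{Th}.
A pseudo-Anosov class preserves two transverse measured foliations and scales their measures by $\lambda$ and $\lambda^{-1}$.
The number $\lambda>1$ is its \emph{stretch factor}.
All mapping classes in this paper preserve orientation.

In \cite{Pe88}, Penner obtained pseudo-Anosov classes by composing positive Dehn twists along one multicurve with negative Dehn twists along another.
We are interested in the numbers which his construction produces, and we will use the following terms.

\begin{definition}\label{def main}
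\mbox{}
\begin{enumerate}
\item A mapping class is of \emph{Penner type} if, for some filling pair of multicurves $A$ and $B$, it is a product of positive Dehn twists along curves of $A$ and negative Dehn twists along curves of $B$, in which every curve of $A\cup B$ is used.
\item An algebraic unit $\lambda>1$ is a \emph{bi-Perron unit} if each Galois conjugate $\mu\notin\{\lambda,\lambda^{-1}\}$ of $\lambda$ satisfies $\lambda^{-1}<|\mu|<\lambda$.
\item An algebraic number is \emph{coronal} if it has a Galois conjugate on the unit circle.
\end{enumerate}
\end{definition}

Penner conjectured that every pseudo-Anosov class has a power of Penner type.
In \cite{SS}, Shin and Strenner disproved the conjecture by showing that a class with a coronal stretch factor has no such power.
They left open whether there are other obstructions, and they asked for the precise constraints on the Galois conjugates of the stretch factors coming from Penner's construction \cite[Sections 1 and 3]{SS}.
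In \cite{St2}, Strenner showed that these conjugates, taken all together, are dense in $\C$.
In \cite{St1}, he used the construction to realize prescribed algebraic degrees.
These results do not decide whether a given number occurs.

Our main result decides this for every number.

\begin{theorem}\label{thm characterization}
For a real number $\lambda>1$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is the stretch factor of a pseudo-Anosov class which has a power of Penner type.
\item $\lambda$ is a bi-Perron unit which is not coronal.
\end{enumerate}
If these hold, then the class in (1) can be chosen on a closed surface.
\end{theorem}

The implication from (1) to (2) is known, and we recall it in Section 2.
By the converse, every pseudo-Anosov class which escapes the obstruction of \cite{SS} shares its stretch factor with a class that satisfies Penner's conjecture.
We stress that the surface depends on $\lambda$.
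In particular, we do not address whether an individual non-coronal class has a power of Penner type \cite[Question 1.1]{SS}.
We show that its stretch factor alone cannot rule this out.

For classes which are themselves of Penner type, we will prove the following.

\begin{theorem}\label{thm powers}
Let $\lambda$ be a bi-Perron unit which is not coronal.
Then, for every sufficiently large integer $N$, there is a class $\psi$ of Penner type on a closed surface whose stretch factor is $\lambda^N$.
One can arrange that any two of the curves meet at most once and that each twist is used exactly once.
If $4$ divides $N$, one can also arrange that $\psi$ is a product of four multitwists.
\end{theorem}

Here a multitwist is a product of positive twists along curves of $A$, or of negative twists along curves of $B$.
Section 5 shows that the number four is optimal.
The passage to powers cannot be avoided either, even for large $\lambda$, because of the first inequality below.
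The second inequality is a quantitative form of the obstruction of \cite{SS}.

\begin{theorem}\label{thm inequalities}
Let $\lambda$ be the stretch factor of a class of Penner type and let $\mu$ be a Galois conjugate of $\lambda$. Then,
\[
|\mu-1|\le \lambda-1
\qquad\text{and}\qquad
|\mu-1|^2\le \tfrac12(\lambda-1)^3\,\big||\mu|^2-1\big|.
\]
\end{theorem}

The closest earlier realization results concern Thurston's construction, and they were motivated by Fried's problem \cite{Fr} of describing all stretch factors.
In \cite{Pa}, Pankau realized a power of every Salem number.
In \cite{LP}, Liechti and Pankau showed that a bi-Perron unit has a power coming from Thurston's construction exactly when all of its conjugates are real or lie on the unit circle.
Theorem \ref{thm powers} is the counterpart of their theorem for Penner's construction, where one has to deal with non-real conjugates off the circle.
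By a different method, Kenyon \cite{Ke} realized the cubic Pisot units of norm one as stretch factors.

Our proof reduces the problem to a system of linear equations for the numbers of edges of a labeled graph, and solves that system by an explicit formula.
Three ingredients are borrowed.
The labels are lattice points near a Perron direction, as in Lind's realization of Perron numbers \cite{Li}.
The graph is assembled by matching equal numbers of half-edges, a counting argument familiar from Leighton's work \cite{Le}.
Finally, we extract roots by composing twists with a rotation, as Penner did in \cite{Pe91}.

There are four more sections.
Section 2 recalls Penner's matrices and the surface associated to a bipartite graph.
Section 3 introduces delay graphs and turns them into mapping classes.
In Section 4, we construct delay graphs and deduce Theorems \ref{thm characterization} and \ref{thm powers}.
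Section 5 contains the proof of Theorem \ref{thm inequalities} and examples.

\section{Preliminaries}

This section collects the known results which we need and fixes our conventions.

\subsection{Penner's construction}

A \emph{multicurve} is a finite set of disjoint, pairwise non-isotopic, essential simple closed curves.
Two multicurves $A$ and $B$ \emph{fill} if they are in minimal position and each component of the complement of their union is a disk or a once-punctured disk.

For $c\in A\cup B$, let $\tau_c$ be the positive Dehn twist along $c$ if $c\in A$, and the negative one if $c\in B$.
Let $\Omega$ be the matrix of geometric intersection numbers of the curves of $A\cup B$.
It is symmetric and has zero diagonal.
We define a matrix $Q_c$, acting on $\R^{A\cup B}$, by
\[
Q_c\,u=u+(\Omega u)_c\,\mathbf e_c ,
\]
where $\mathbf e_c$ is the standard basis vector.

\begin{theorem}[Penner \cite{Pe88}; see also {\cite[5.3 and 5.4]{Fa}}]\label{thm penner}
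Let $A$ and $B$ fill, and let $c_1,\dots,c_L$ be a sequence in $A\cup B$ which contains every curve.
Then, $\tau_{c_L}\cdots\tau_{c_1}$ is pseudo-Anosov.
The non-negative matrix $Q_{c_L}\cdots Q_{c_1}$ has a positive power, and its Perron--Frobenius eigenvalue is the stretch factor.
\end{theorem}

Thus, in order to find the stretch factor, it is enough to exhibit an eigenvector with positive entries.

\begin{theorem}\label{thm necessary}
Let $\phi$ be a pseudo-Anosov class with stretch factor $\lambda$.
\begin{enumerate}
\item $\lambda$ is a bi-Perron unit \cite{Fr}, \cite[Theorem 5.3]{Mc}.
\item If $\phi$ has a power of Penner type, then $\lambda$ is not coronal \cite{SS}.
\end{enumerate}
\end{theorem}

For the strict inequalities in (1), one passes to a surface on which the foliations are orientable.
There, up to an overall sign, the action on the first cohomology is an integer matrix with eigenvalues $\lambda$ and $\lambda^{-1}$.
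By \cite{Mc}, its other eigenvalues lie strictly between these two in modulus.

\subsection{The surface of a bipartite graph}

All graphs are finite, and multiple edges are allowed.
Let $H$ be a connected bipartite graph with vertex set $A\sqcup B$, equipped with a cyclic order of the edges at each vertex.
We recall the standard square-tiled surface of $H$.

Take one unit square for each edge $e$.
Glue its right side to the left side of the square of the successor of $e$ at its endpoint in $A$.
Glue its top to the bottom of the square of the successor of $e$ at its endpoint in $B$.
All gluings are translations, and the result is a closed connected oriented surface $S(H)$.

For $v\in A$ (resp.\ $v\in B$), the horizontal (resp.\ vertical) midlines of the squares of the edges at $v$ form a simple closed curve $c_v$.
An automorphism of $H$ which preserves $A$, $B$ and the cyclic orders induces an orientation-preserving homeomorphism of $S(H)$, and this homeomorphism permutes the curves accordingly.

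\begin{lemma}\label{lem surface}
Assume that every vertex of $H$ has degree at least $2$ and that $H$ has no cycle of length at most $4$.
Then, $\{c_v\}_{v\in A}$ and $\{c_v\}_{v\in B}$ are filling multicurves, and $\Omega$ is the adjacency matrix of $H$.
In particular, any two of the curves meet at most once.
\end{lemma}

\begin{proof}
The intersection points of $c_v$ and $c_{v'}$ correspond to the edges joining $v$ and $v'$, and they all have the same sign.
Hence the curves are essential and in minimal position, and $\Omega$ is the adjacency matrix.
Since there is no cycle of length $2$, its entries are $0$ or $1$.
Every vertex has at least two neighbors and there is no cycle of length $4$, so different vertices have different sets of neighbors.
Thus, the curves are pairwise non-isotopic.
Finally, each component of their complement is a disk around a corner of the squares.
\end{proof}

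We will identify the vertex $v$ with the curve $c_v$.

\section{Delay graphs}

Section 3.1 defines delay graphs and their weights.
Section 3.2 constructs a mapping class from a weighted delay graph.

\subsection{Delay graphs and weights}

For an oriented edge $e$, let $e^-$ be its initial vertex, $e^+$ its terminal vertex, and $\bar e$ the reversed edge.

\begin{definition}\label{def delay}
Let $N\ge 2$ be an integer and let $\lambda>1$.
\begin{enumerate}
\item A \emph{delay graph of period $N$} is a connected bipartite graph $G$, all of whose vertices have degree at least $2$, together with a \emph{delay} $\delta(e)\in\{1,\dots,N-1\}$ for each oriented edge $e$, such that $\delta(e)+\delta(\bar e)=N$.
\item Adding the delays along loops defines a homomorphism $\pi_1(G)\to\Z/N$. We say that $G$ is \emph{primitive} if this homomorphism is onto.
\item A \emph{$\lambda$-weight} on $G$ is a positive function $w$ on the vertices such that
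\begin{equation}\label{eqn weight}
(\lambda^N-1)\,w(v)=\sum_{e^-=v}\lambda^{\delta(e)}\,w(e^+)\qquad\text{for every vertex } v.
\end{equation}
\end{enumerate}
\end{definition}

\begin{exmp}
Let $N=3$, and let $G$ have two vertices $a,b$ and two edges, whose delays from $a$ to $b$ are $1$ and $2$.
Then, $G$ is primitive.
The constant function is a $\lambda$-weight if $\lambda^3-1=\lambda+\lambda^2$.
\end{exmp}

\subsection{From delay graphs to mapping classes}

\begin{lemma}\label{lem mapping class}
Let $G$ be a delay graph of period $N$ which has a $\lambda$-weight.
\begin{enumerate}
\item There is a class $\psi$ of Penner type on a closed surface with stretch factor $\lambda^N$, such that any two of the curves meet at most once and each twist is used exactly once.
\item If $G$ is primitive, then $\psi=\phi^N$ for a pseudo-Anosov class $\phi$ with stretch factor $\lambda$.
\item If $N=4n$ and every delay is $n$ or $3n$, then $\psi$ is a product of four multitwists.
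\end{enumerate}
\end{lemma}

\begin{proof}
\noindent{\em Step 1 (Removing short cycles).}
Fix a prime $\ell$ which does not divide $N$.
The cycles of length at most $4$, and more generally the closed paths of length at most $4$ without backtracking, represent finitely many non-trivial conjugacy classes of $\pi_1(G)$.
Free groups are residually finite $\ell$-groups.
Hence there is a normal subgroup of $\pi_1(G)$, whose index is a power of $\ell$, which avoids these classes.
The corresponding cover of $G$ has no cycle of length at most $4$.

The delays and the weight lift to this cover.
If $G$ is primitive, then so is the cover, because the index of the image of its fundamental group in $\Z/N$ divides both $N$ and a power of $\ell$.
Thus, we may assume that $G$ has no cycle of length at most $4$.
\vskip0.1in

\noindent{\em Step 2 (The cyclic cover).}
Let $\tilde G$ be the graph whose vertices are the pairs $(v,t)$, where $v$ is a vertex of $G$ and $t\in\Z/N$, and in which each oriented edge $e$ of $G$ gives an edge from $(e^-,t)$ to $(e^+,t+\delta(e))$ for every $t$.
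This is compatible with reversing $e$, so $\tilde G$ is a cover of $G$.
It is connected if $G$ is primitive.
We represent $t$ by an element of $\{0,\dots,N-1\}$ and call it the \emph{time} of $(v,t)$.
Adjacent vertices have different times.

Choose cyclic orders at the vertices of $G$ and lift them to $\tilde G$.
Let $H$ be the component of $\tilde G$ containing $(v_0,0)$, for a fixed vertex $v_0\in A$.
Lemma \ref{lem surface} applies to $H$.
Let $D_t$ be the product of the commuting twists $\tau_{(v,t)}$ over all vertices of $H$ of time $t$, and set
\[
\psi=D_{N-1}\cdots D_1D_0 .
\]
This is a class of Penner type on $S(H)$.
\vskip0.1in

\noindent{\em Step 3 (The eigenvector).}
Let $M_t$ be the product of the matrices $Q_{(v,t)}$ corresponding to $D_t$.
It adds to each entry of time $t$ the sum of the adjacent entries.
Define a positive vector $u$ by $u_{(v,t)}=\lambda^tw(v)$.
We claim that $M_{t-1}\cdots M_0\,u$ is obtained from $u$ by multiplying the entries of time less than $t$ by $\lambda^N$.

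This is trivial for $t=0$. Assume it for some $t<N$, and consider the neighbor of $(v,t)$ along an edge $e$ with $e^-=v$.
If $t+\delta(e)<N$, then the neighbor has time $t+\delta(e)>t$, and its entry has not been changed.
Otherwise it has time $t+\delta(e)-N<t$, and its entry has been multiplied by $\lambda^N$.
In both cases, its current entry is $\lambda^{t+\delta(e)}w(e^+)$.
By Equation \eqref{eqn weight}, $M_t$ changes the entry at $(v,t)$ to
\[
\lambda^t\Big(w(v)+\sum_{e^-=v}\lambda^{\delta(e)}w(e^+)\Big)=\lambda^{t+N}w(v).
\]
This proves the claim.
For $t=N$, it says that $M_{N-1}\cdots M_0\,u=\lambda^Nu$.
Then, Theorem \ref{thm penner} gives (1).
\vskip0.1in

\noindent{\em Step 4 (Proofs of (2) and (3)).}
If $G$ is primitive, then $H=\tilde G$.
The automorphism $(v,t)\mapsto(v,t+1)$ induces an orientation-preserving homeomorphism $\rho$ of $S(H)$ such that $\rho^N=\mathrm{id}$ and $\rho D_t\rho^{-1}=D_{t+1}$.
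Let $\phi=\rho^{-1}D_0$.
By induction, $\phi^k=\rho^{-k}D_{k-1}\cdots D_0$, so $\phi^N=\psi$.
A root of a pseudo-Anosov class is pseudo-Anosov, and the stretch factor of $\phi$ is the positive $N$th root of $\lambda^N$.
This proves (2).

Under the assumption of (3), the vertices of $H$ over $A$ have time $0$ or $2n$, and those over $B$ have time $n$ or $3n$.
Thus, $\psi=D_{3n}D_{2n}D_nD_0$, and each factor is a multitwist.
\end{proof}

\section{Construction of delay graphs}

Throughout this section, $\lambda$ is a bi-Perron unit which is not coronal.
We will prove the following.

\begin{theorem}\label{thm graph}
For every sufficiently large $N$ and every integer $n$ with $N/4\le n\le N/3$, there is a delay graph of period $N$ with a $\lambda$-weight such that
\begin{enumerate}
\item every delay is $n$ or $m:=N-n$,
\item there are vertices $a\in A$ and $b\in B$, and two edges from $a$ to $b$ whose delays are $n$ and $m$.
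\end{enumerate}
\end{theorem}

In Section 4.1, we choose two finite sets of lattice points which will label the vertices.
In Section 4.2, we solve an averaged form of Equation \eqref{eqn weight}.
In Section 4.3, we decompose the averaged solution into integral solutions at single vertices.
These are glued in Section 4.4, and the main theorems follow in Section 4.5.

The letters $N,n,m$ always denote integers as in Theorem \ref{thm graph}.
Note that $2n\le m\le 3n$, and that $n$ and $m-n$ tend to infinity with $N$.
All estimates for large $N$ will be uniform in $n$.

\subsection{The labels}

Let $R$ be the set of all Galois conjugates of $\lambda$ and of $\lambda^{-1}$.
Let $d=|R|$ and $R'=R\setminus\{\lambda,\lambda^{-1}\}$.
By our assumptions, there is $\kappa\in(1,\lambda)$ such that
\begin{equation}\label{eqn annulus}
\kappa^{-1}\le|\mu|\le\kappa\quad\text{and}\quad|\mu|\ne1\qquad\text{for all }\mu\in R'.
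\end{equation}
The polynomial $\prod_{\mu\in R}(X-\mu)$ has integer coefficients and constant term $\pm1$.
We set
\begin{gather*}
V=\{x\in\C^R \mid x_{\bar\mu}=\overline{x_\mu}\text{ for all }\mu\in R\},\qquad \|x\|=\max_\mu|x_\mu|,\\
\Gamma=\{(g(\mu))_{\mu\in R}\mid g\in\Z[X]\},\qquad (\Theta x)_\mu=\mu\,x_\mu .
\end{gather*}
Then, $V$ is a real vector space of dimension $d$.
By the Vandermonde determinant, $\Gamma$ is a lattice in $V$, with basis $\gamma_i=(\mu^{i-1})_{\mu\in R}$ for $i=1,\dots,d$.
Moreover, $\Theta(\Gamma)=\Gamma$, and
\begin{equation}\label{eqn growth}
\|\Theta^jx\|\le\lambda^{|j|}\|x\|\qquad\text{for all } j\in\Z .
\end{equation}

Consider the two convex bodies
\begin{align*}
K_A&=\{x\in V\mid 1\le x_\lambda\le2,\ \ 1\le x_{1/\lambda}\le 2,\ \ |x_\mu|\le1\text{ for }\mu\in R'\},\\
K_B&=\{x\in V\mid 1\le x_\lambda\le2,\ \ 1\le -x_{1/\lambda}\le 2,\ \ |x_\mu|\le1\text{ for }\mu\in R'\}.
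\end{align*}
Let $K$ be either of them, and let $\nu$ be the Lebesgue measure on $K$, normalized to have mass $1$.

\begin{lemma}\label{lem quadrature}
For every sufficiently large $s>0$, the finite set $E=\Gamma\cap sK$ generates $\Gamma$, and there is a function $p:E\to(0,\infty)$ such that
\begin{equation}\label{eqn quadrature}
\sum_{x\in E}p(x)\,q(x/s)=\int_K q\,d\nu
\end{equation}
for every real quadratic form $q$ on $V$.
\end{lemma}

\begin{proof}
For large $s$, the set $sK$ contains a large ball.
Thus, it contains $\gamma,\gamma+\gamma_1,\dots,\gamma+\gamma_d$ for some $\gamma\in\Gamma$, and $E$ generates $\Gamma$.

Let $\nu_s$ be the uniform probability measure on $s^{-1}E$.
As $s\to\infty$, it converges weakly to $\nu$.
Hence the bilinear forms $(q,q')\mapsto\int qq'\,d\nu_s$, on the finite-dimensional space of quadratic forms, converge to a positive definite one.
Also, the functionals $q\mapsto\int q\,d\nu-\int q\,d\nu_s$ converge to zero.
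Therefore, for large $s$, there is a quadratic form $q_s$ such that
\[
\int q\,q_s\,d\nu_s=\int q\,d\nu-\int q\,d\nu_s\qquad\text{for all }q,
\]
and $q_s\to0$.
The function $p(x)=(1+q_s(x/s))/|E|$ satisfies Equation \eqref{eqn quadrature}, and it is positive for large $s$.
\end{proof}

We now fix $s$.
Since $K$ has non-empty interior, for each $v\in V$ there is a unique real linear form $L_v$ on $V$ such that
\begin{equation}\label{eqn dual form}
\int_K L_v(\xi)\,\xi\,d\nu(\xi)=v .
\end{equation}
It depends linearly on $v$.
Thus, there is a constant $C_0$, valid for both $K_A$ and $K_B$, such that $|L_v(\xi)|\le C_0\|v\|$ for all $\xi\in K$.
We choose $s$ so that Lemma \ref{lem quadrature} holds for both bodies and
\begin{equation}\label{eqn choice of s}
\frac{C_0}{s}\sum_{i=1}^d\|\gamma_i\|\le\frac16 .
\end{equation}
Let $(E_A,p_A)$ and $(E_B,p_B)$ be the resulting sets and functions.
They do not depend on $N$ or $n$.
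We call the elements of $E_A$ and $E_B$ \emph{labels}.

\subsection{The averaged equations}

Consider unknowns $P_A(x)$, $P_B(y)$, $W_n(x,y)$ and $W_m(x,y)$, where $x\in E_A$ and $y\in E_B$.
Up to a common factor, $P_A$ and $P_B$ will count the vertices with a given label, and $W_j(x,y)$ will count the edges of delay $j$ from vertices labeled $x$ to vertices labeled $y$.
We impose the following equations in $V$, for all $x\in E_A$ and all $y\in E_B$ respectively:
\begin{align}
P_A(x)\,(\Theta^N-1)x&=\sum_{y\in E_B}\big(W_n(x,y)\,\Theta^ny+W_m(x,y)\,\Theta^my\big),\label{eqn A}\\
P_B(y)\,(\Theta^N-1)y&=\sum_{x\in E_A}\big(W_m(x,y)\,\Theta^nx+W_n(x,y)\,\Theta^mx\big).\label{eqn B}
\end{align}

\begin{lemma}\label{lem averaged}
For large $N$, Equations \eqref{eqn A} and \eqref{eqn B} have a solution in positive rational numbers such that
\begin{equation}\label{eqn large}
\frac{W_j(x,y)}{P_A(x)}>\frac{\lambda^n}{3}\,p_B(y)
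\qquad\text{and}\qquad
\frac{W_j(x,y)}{P_B(y)}>\frac{\lambda^n}{3}\,p_A(x)
\end{equation}
for all $x\in E_A$, $y\in E_B$ and $j\in\{n,m\}$.
\end{lemma}

\begin{proof}
In a basis of $\Gamma$, the equations are homogeneous and linear with integer coefficients.
Hence rational solutions are dense among real ones.
Since positivity and \eqref{eqn large} are open conditions, it is enough to find a real solution.
\vskip0.1in

\noindent{\em Step 1 (Notation).}
We define functions on $E_A$ and on $E_B$ by
\begin{align*}
a_+(x)&=x_\lambda/s,& a_-(x)&=x_{1/\lambda}/s,& a_\mu(x)&=x_\mu/s,\\
b_+(y)&=y_\lambda/s,& b_-(y)&=-y_{1/\lambda}/s,& b_\mu(y)&=y_\mu/s,
\end{align*}
where $\mu\in R'$.
The functions $a_\pm$ and $b_\pm$ take values in $[1,2]$, and $|a_\mu|,|b_\mu|\le1$.

The body $K_B$ is a product of intervals and disks.
Applying Equation \eqref{eqn quadrature} to real and imaginary parts, we obtain, for $\mu,\mu'\in R'$,
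\begin{equation}\label{eqn moments}
\sum_{E_B}p_B\,b_+b_-=\frac94,\qquad
\sum_{E_B}p_B\,b_\pm b_\mu=0,\qquad
\sum_{E_B}p_B\,b_\mu\overline{b_{\mu'}}=
\begin{cases}c_\mu&\text{if }\mu=\mu',\\0&\text{if }\mu\ne\mu'.\end{cases}
\end{equation}
Here $c_\mu=1/3$ if $\mu$ is real, and $c_\mu=1/2$ otherwise.
For $\mu'=\bar\mu\neq\mu$, we used that the mean of $\zeta^2$ over the unit disk is zero.
The same identities hold on $E_A$.
\vskip0.1in

\noindent{\em Step 2 (The formula).}
Let $\mu\in R'$.
The real linear map $z\mapsto\mu^nz+\mu^m\bar z$ of $\C$ satisfies
\[
|\mu^nz+\mu^m\bar z|\ge\big||\mu|^n-|\mu|^m\big|\,|z| .
\]
Since $|\mu|\ne1$, it is invertible.
This is the place where we use that $\lambda$ is not coronal.
Let $z_\mu$ be the unique solution of
\begin{equation}\label{eqn z}
\mu^nz_\mu+\mu^m\overline{z_\mu}=\mu^N-1 .
\end{equation}
By uniqueness, $z_{\bar\mu}=\overline{z_\mu}$.
We also set
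\[
\chi=\frac{\lambda^N-1}{\lambda^{2m}-\lambda^{2n}} .
\]
Define two functions on $E_A\times E_B$ by
\begin{align*}
F_n&=\frac{4\chi}{9}\big(\lambda^ma_-b_+-\lambda^na_+b_-\big)+\sum_{\mu\in R'}\frac{z_\mu}{c_\mu}\,a_\mu\overline{b_\mu},\\
F_m&=\frac{4\chi}{9}\big(\lambda^ma_+b_--\lambda^na_-b_+\big)+\sum_{\mu\in R'}\frac{\overline{z_\mu}}{c_\mu}\,a_\mu\overline{b_\mu}.
\end{align*}
The terms for $\mu$ and $\bar\mu$ are complex conjugates, so both functions are real.
It also follows that exchanging the letters $a$ and $b$ exchanges $F_n$ and $F_m$.
Our solution is
\[
P_A=p_A,\qquad P_B=p_B,\qquad W_j(x,y)=p_A(x)\,p_B(y)\,F_j(x,y).
\]

\noindent{\em Step 3 (Verification of the equations).}
By the symmetry just mentioned, it is enough to check Equation \eqref{eqn A}.
We divide it by $s\,p_A(x)$ and look at one coordinate at a time.

For $\mu\in R'$, Equations \eqref{eqn moments} and \eqref{eqn z} give
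\[
\sum_{E_B}p_B\,(\mu^nF_n+\mu^mF_m)\,b_\mu=(\mu^nz_\mu+\mu^m\overline{z_\mu})\,a_\mu=(\mu^N-1)\,a_\mu ,
\]
as required.
For the two remaining coordinates, we note that
\begin{align*}
\lambda^nF_n+\lambda^mF_m&=\tfrac49(\lambda^N-1)\,a_+b_-+\cdots,\\
\lambda^mF_n+\lambda^nF_m&=\tfrac49(\lambda^N-1)\,a_-b_++\cdots,
\end{align*}
where the dots stand for linear combinations of the functions $a_\mu\overline{b_\mu}$ with $\mu\in R'$.
By Equation \eqref{eqn moments},
\begin{align*}
\sum_{E_B}p_B\,(\lambda^nF_n+\lambda^mF_m)\,b_+&=(\lambda^N-1)\,a_+,\\
\sum_{E_B}p_B\,(\lambda^mF_n+\lambda^nF_m)\,b_-&=(\lambda^N-1)\,a_- .
\end{align*}
The first identity is the $\lambda$-coordinate of Equation \eqref{eqn A}.
The second one, multiplied by $-\lambda^{-N}$, is its $\lambda^{-1}$-coordinate, because $y_{1/\lambda}/s=-b_-(y)$.
\vskip0.1in

\noindent{\em Step 4 (Positivity).}
By Step 2,
\[
|z_\mu|\le\frac{|\mu|^N+1}{\big||\mu|^n-|\mu|^m\big|}=r^n\,\frac{1+r^{-N}}{1-r^{n-m}},
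\qquad\text{where } r=\max(|\mu|,|\mu|^{-1}).
\]
By \eqref{eqn annulus}, $1<r\le\kappa$.
Hence $|z_\mu|\le2\kappa^n$ for large $N$, and
\[
F_j\ge\frac{4\chi}{9}(\lambda^m-4\lambda^n)-6d\kappa^n\qquad\text{for } j=n,m.
\]
As $N\to\infty$, we have
\[
\chi\lambda^{m-n}=\frac{1-\lambda^{-N}}{1-\lambda^{2(n-m)}}\to1,\qquad \chi\to0,\qquad (\kappa/\lambda)^n\to0 .
\]
Thus, the lower bound for $F_j$, divided by $\lambda^n$, tends to $4/9$.
For large $N$, we get $F_j>\lambda^n/3$.
This is exactly \eqref{eqn large}.
\end{proof}

\subsection{Integral solutions at a vertex}

Let $(E,p)$ be $(E_A,p_A)$ or $(E_B,p_B)$.
We define linear maps $\sigma:\R^E\to V$ and $\Phi:\R^E\times\R^E\to V$ by
\[
\sigma(f)=\sum_{y\in E}f(y)\,y,\qquad \Phi(f,g)=\Theta^n\sigma(f)+\Theta^m\sigma(g).
\]
Since $E$ generates $\Gamma$ and $\Theta(\Gamma)=\Gamma$, both maps send the integer vectors onto $\Gamma$.

\begin{lemma}\label{lem rounding}
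The following holds for large $N$.
Let $(f,g)\in\Q^E\times\Q^E$ satisfy $\Phi(f,g)\in\Gamma$ and
\[
f(y),\,g(y)>\frac{\lambda^n}{3}\,p(y)\qquad\text{for all }y\in E.
\]
Then, $(f,g)$ is a convex combination, with rational coefficients, of vectors which have positive integer entries and the same image under $\Phi$.
\end{lemma}

\begin{proof}
We first find a basis of $\ker\Phi$ made of short integer vectors, and then we round in this basis.
\vskip0.1in

\noindent{\em Short preimages under $\sigma$.}
For $\gamma\in\Gamma$, let $f_\gamma(y)=s^{-1}p(y)L_\gamma(y/s)$.
By Equations \eqref{eqn quadrature} and \eqref{eqn dual form}, $\sigma(f_\gamma)=\gamma$.
The affine space $\sigma^{-1}(\gamma)$ contains an integer vector.
Since $\sigma$ has an integer matrix in the basis $\gamma_1,\dots,\gamma_d$, the group $\Z^E\cap\ker\sigma$ is a lattice of full rank in $\ker\sigma$.
Therefore, $\sigma^{-1}(\gamma)$ contains an integer vector $\hat f_\gamma$ whose entries differ from those of $f_\gamma$ by at most a constant $C_1$, which depends only on $E$.
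Thus,
\begin{equation}\label{eqn short}
|\hat f_\gamma(y)|\le\frac{C_0}{s}\,\|\gamma\|\,p(y)+C_1 .
\end{equation}

\noindent{\em A short basis of $\ker\Phi$.}
For $i=1,\dots,d$, let
\[
k_i=\big(\hat f_{\Theta^n\gamma_i},\ -\hat f_{\Theta^{2n-m}\gamma_i}\big).
\]
Then, $\Phi(k_i)=\Theta^{2n}\gamma_i-\Theta^{2n}\gamma_i=0$.
Let $k_{d+1},\dots,k_r$ be a basis of $\ker\sigma\times\ker\sigma$ which consists of integer vectors and does not depend on $N$ or $n$.
The map $(f',g')\mapsto\sigma(f')$ on $\ker\Phi$ has kernel $\ker\sigma\times\ker\sigma$, and it sends $k_1,\dots,k_d$ to a basis of $V$.
Hence $k_1,\dots,k_r$ is a basis of $\ker\Phi$.

Consider either of the two coordinates indexed by $y\in E$.
Since $|2n-m|\le n$, it follows from \eqref{eqn growth}, \eqref{eqn choice of s} and \eqref{eqn short} that the sum of the absolute values of $k_1,\dots,k_r$ in this coordinate is at most
\[
\frac{\lambda^n}{6}\,p(y)+C_2,
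\]
where $C_2$ does not depend on $N$ or $n$.
For large $N$, this is at most $\lambda^np(y)/3$ for every $y\in E$.
\vskip0.1in

\noindent{\em Rounding.}
Choose an integer vector $u_0$ with $\Phi(u_0)=\Phi(f,g)$.
Then, $(f,g)=u_0+\sum_it_ik_i$ with $t_i\in\Q$.
After changing $u_0$, we may assume that $0\le t_i<1$.
For $I\subset\{1,\dots,r\}$, let $u_I=u_0+\sum_{i\in I}k_i$.
We have
\[
(f,g)=\sum_I\Big(\prod_{i\in I}t_i\prod_{i\notin I}(1-t_i)\Big)\,u_I ,
\]
which is a rational convex combination.
Each $u_I$ is an integer vector with the correct image under $\Phi$.
In a coordinate indexed by $y$, it differs from $(f,g)$ by at most $\lambda^np(y)/3$.
Thus, its entries are positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm graph}}

Let $N$ be large, and fix a solution given by Lemma \ref{lem averaged}.
\vskip0.1in

\noindent{\em Stars.}
For $x\in E_A$, a \emph{star at $x$} is a pair $(f,g)$ of functions from $E_B$ to the positive integers such that
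\begin{equation}\label{eqn star}
(\Theta^N-1)x=\sum_{y\in E_B}\big(f(y)\,\Theta^ny+g(y)\,\Theta^my\big).
\end{equation}
A star at $y\in E_B$ is defined in the same way, with $A$ and $B$ exchanged.
By Equations \eqref{eqn A}--\eqref{eqn large} and Lemma \ref{lem rounding}, there are finitely supported probability distributions with rational values, $\pi_x$ on the stars at $x$ and $\pi_y$ on the stars at $y$, whose means are
\[
\frac{1}{P_A(x)}\big(W_n(x,\cdot),\,W_m(x,\cdot)\big)
\qquad\text{and}\qquad
\frac{1}{P_B(y)}\big(W_m(\cdot,y),\,W_n(\cdot,y)\big)
\]
respectively.
\vskip0.1in

\noindent{\em Vertices and half-edges.}
Choose a positive integer $J$ which clears the denominators of all the numbers $P_A(x)\pi_x(f,g)$ and $P_B(y)\pi_y(f,g)$.
For each $x\in E_A$ and each star $(f,g)$ at $x$, we create $JP_A(x)\pi_x(f,g)$ vertices with label $x$.
To each of them, and for each $y\in E_B$, we attach $f(y)$ half-edges marked $(y,n)$ and $g(y)$ half-edges marked $(y,m)$.
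These vertices form the set $A$.
The set $B$ and its half-edges are constructed in the same way from $P_B$ and the distributions $\pi_y$.
\vskip0.1in

\noindent{\em Edges.}
Fix $x\in E_A$, $y\in E_B$ and $j\in\{n,m\}$.
By the formulas for the means, the vertices labeled $x$ carry $JW_j(x,y)$ half-edges marked $(y,j)$ in total.
The vertices labeled $y$ carry the same number of half-edges marked $(x,N-j)$.
We match these two sets by a bijection.
Each matched pair becomes an edge, with delay $j$ from $A$ to $B$ and delay $N-j$ from $B$ to $A$.

Every vertex carries at least one half-edge with each possible mark.
Thus, for one chosen pair $a\in A$ and $b\in B$, we can choose the bijections so that there are edges of both delays $n$ and $m$ from $a$ to $b$.
Let $G$ be the connected component containing $a$ and $b$.
It is a delay graph of period $N$ which satisfies (1) and (2).
\vskip0.1in

\noindent{\em The weight.}
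Let $w(v)$ be the $\lambda$-coordinate of the label of $v$.
It is positive by the definitions of $K_A$ and $K_B$.
The $\lambda$-coordinate of Equation \eqref{eqn star}, or of its analogue for $B$, is Equation \eqref{eqn weight} at $v$.
Hence $w$ is a $\lambda$-weight.
\qed

\subsection{Proofs of Theorems \ref{thm characterization} and \ref{thm powers}}

\begin{proof}[Proof of Theorem \ref{thm characterization}]
By Theorem \ref{thm necessary}, (1) implies (2).
Conversely, assume (2).
Apply Theorem \ref{thm graph} with $n$ large and $N=4n-1$, so that $m=3n-1$.
The two edges from $a$ to $b$ form a loop whose total delay is $m-n=2n-1$ modulo $N$.
Since $N=2(2n-1)+1$, this element generates $\Z/N$.
Thus, the graph is primitive, and Lemma \ref{lem mapping class} (2) gives the required class on a closed surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm powers}]
For large $N$, apply Theorem \ref{thm graph} with $n=\lceil N/4\rceil$, and then Lemma \ref{lem mapping class} (1).
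If $4$ divides $N$, then $m=3n$, and Lemma \ref{lem mapping class} (3) applies as well.
\end{proof}

\section{Sharpness and examples}

We first prove Theorem \ref{thm inequalities}.
Then, we give examples which show that the powers in Theorems \ref{thm characterization} and \ref{thm powers}, and the four multitwists in Theorem \ref{thm powers}, are needed.

\subsection{Proof of Theorem \ref{thm inequalities}}

Let $M=Q_{c_L}\cdots Q_{c_1}$ be the matrix of the class.
It has integer entries, so $\mu$ is an eigenvalue of $M$.
Let $\Delta$ be the diagonal matrix which records how many times each curve is used, and let $k$ be its largest entry.
Expanding the product, we see that
\[
M-I\ \ge\ \Delta\Omega\ \ge\ \Omega\ \ge\ 0
\]
entrywise.
The non-negative matrix $M-I$ has a positive eigenvector with eigenvalue $\lambda-1$.
Thus, its spectral radius is $\lambda-1$, which proves the first inequality.

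The spectral radius is monotone on non-negative matrices.
Hence the Euclidean operator norm of the symmetric matrix $\Omega$ is at most $\lambda-1$.
A curve which is used $k$ times meets some other curve, so $\Delta\Omega$ has a principal submatrix dominating $\left(\begin{smallmatrix}0&k\\1&0\end{smallmatrix}\right)$.
Therefore, $k\le(\lambda-1)^2$.

Following \cite{SS}, we consider the form $h(u)=\frac12\bar u^{T}\Omega u$, here on complex vectors.
Let $|u|$ denote the Euclidean norm.
Since $\Omega$ has zero diagonal,
\[
h(Q_cu)-h(u)=|(\Omega u)_c|^2=|Q_cu-u|^2 .
\]
Let $u_0$ be a unit eigenvector of $M$ with eigenvalue $\mu$, and let $u_i=Q_{c_i}u_{i-1}$.
Each coordinate changes at most $k$ times along this sequence.
By the Cauchy--Schwarz inequality,
\[
|\mu-1|^2=|u_L-u_0|^2\le k\sum_{i=1}^L|u_i-u_{i-1}|^2=k\,(|\mu|^2-1)\,h(u_0).
\]
Since $|h(u_0)|\le\frac12(\lambda-1)$, the second inequality follows.
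\qed

\subsection{Examples}

\begin{exmp}[Powers are needed]
Let $k\ge7$ be an integer such that $4k+1$ is not a square, and let $t=\frac12(1+\sqrt{4k+1})>3$.
Define $\lambda>\eta>1$ by
\[
\lambda+\lambda^{-1}=t,\qquad\eta+\eta^{-1}=t-1 .
\]
The numbers $\lambda^{\pm1}$ and $-\eta^{\pm1}$ are the roots of
\[
X^4-X^3-(k-2)X^2-X+1 .
\]
The norm of $t^2-4$ from $\Q(t)$ to $\Q$ is $(k-4)^2-4$, which is not a square.
Hence $\lambda\notin\Q(t)$, and the polynomial is irreducible.
Thus, $\lambda$ is a bi-Perron unit which is not coronal, and Theorems \ref{thm characterization} and \ref{thm powers} apply to it.

On the other hand, $\lambda-\eta=1+\eta^{-1}-\lambda^{-1}<2$.
The conjugate $\mu=-\eta$ therefore satisfies $|\mu-1|>\lambda-1$.
By Theorem \ref{thm inequalities}, $\lambda$ is not the stretch factor of a class of Penner type.
These numbers tend to infinity with $k$.
\end{exmp}

\begin{exmp}[Pisot units]
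Let $\lambda$ be a Pisot unit of degree at least $3$.
It has at least two other conjugates.
Their moduli are less than $1$ and have product $\lambda^{-1}$, so each of the moduli exceeds $\lambda^{-1}$.
Thus, Theorems \ref{thm characterization} and \ref{thm powers} apply to every such $\lambda$.
For instance, the real root of $X^3-X-1$ is the stretch factor of a class which has a power of Penner type.
\end{exmp}

\begin{exmp}[Four multitwists are needed]
A class of Penner type which is a product of at most three multitwists is conjugate to a product of one multitwist along $A$ and one along $B$.
Let $\Delta_A$ and $\Delta_B$ be the diagonal matrices of the exponents of these two multitwists, and let $Z$ be the $A\times B$ block of $\Omega$.
An eigenvector $(u_A,u_B)$ with eigenvalue $\mu\ne1$ satisfies
\[
(\mu-1)u_A=\Delta_AZu_B,\qquad(\mu-1)u_B=\mu\,\Delta_BZ^Tu_A .
\]
Hence $\mu+\mu^{-1}-2$ is an eigenvalue of $\Delta_AZ\Delta_BZ^T$, which is similar to a positive semidefinite symmetric matrix.
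It follows that $\mu$ is real, so the stretch factor is totally real.

Now let $\lambda$ be a non-coronal bi-Perron unit which has a non-real conjugate, such as the real root of $X^3-X-1$.
No other conjugate of $\lambda$ has modulus $\lambda$, so $\Q(\lambda^N)=\Q(\lambda)$ for all $N\ge1$.
Thus, no power of $\lambda$ is totally real, and no power of $\lambda$ is realized in Penner's construction by fewer than four multitwists.
\end{exmp}

\end{document}
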